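# A short proof that no-regret learners with unknown payoffs cannot be steered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Ma and Mazumdar proved that an optimizer who does not know its opponent's payoffs cannot attain its Stackelberg value against every no-regret learner. Their proof builds a learner that monitors the optimizer and changes algorithm at a stopping time. We show that no such construction is needed: lazy gradient ascent with a suitable step size already works. The resulting proof is self-contained and consists of a Riemann-sum estimate and one pathwise inequality.

## 1. The theorem

We use the model of [1]. A game is a pair $(A,B)$ of $m\times n$ matrices. In rounds $t=1,\dots,T$, an *optimizer* and a *learner* simultaneously choose mixed actions $x_t\in\Delta_m$ and $y_t\in\Delta_n$. They receive $x_t^\top Ay_t$ and $x_t^\top By_t$ respectively. Each player may randomize, and may use $T$, its own matrix and all past mixed actions. The optimizer is not told $B$.

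The learner's *regret* is
$$\max_{y\in\Delta_n}\sum_t x_t^\top By-\sum_t x_t^\top By_t .$$
A learner is *no-regret* if its expected regret is at most $o(T)$ on every sequence $(x_t)$.

The *Stackelberg value* $V(A,B)$ is the maximum of $x^\top Ay$ over pairs in which $y$ is a best response to $x$ under $B$. The optimizer's *Stackelberg regret* is
$$T\,V(A,B)-\sum_t x_t^\top Ay_t .$$
We write $R_i$ for its expectation in a game $G_i$.

Call a game *nondegenerate* if each column is either never a best response, or the unique best response to some $x$. This is Assumption 1 of [1].

**Theorem 1** ([1, Theorem 1 and Remark 1]). *There are nondegenerate $2\times2$ games $G_1=(A,B_1)$ and $G_2=(A,B_2)$ with the following property. For every optimizer there is a learner, no-regret in both games, against which*
$$R_1=o(T)\quad\Longrightarrow\quad R_2=T+o(T).$$

Thus no optimizer attains its Stackelberg value in both games against all no-regret learners.

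The statement displayed in [1] reads "$R_1=o(T)$ *and* $R_2=cT$" and does not mention nondegeneracy. The proof there assumes $R_1=o(T)$ and deduces a linear lower bound on $R_2$, for nondegenerate games. Section 4 proves the displayed wording as well, and shows that it can hold only for degenerate games.

## 2. Previous work and what is new

When $B$ is known and the game is nondegenerate, the optimizer can guarantee Stackelberg regret at most $\varepsilon T+o(T)$ for any fixed $\varepsilon>0$. This is due to Deng, Schneider and Sivan [2]. Brown, Schneider and Vodrahalli [3] give positive results for unknown $B$ when the learner has regret $O(T^c)$ with $c<1$.

Related impossibility results are known in other models. Brânzei et al. [4] and Brânzei and Phillips [5] treat sequential cake cutting with an unknown regret rate. Handina et al. [6] treat optimizers that receive untrusted advice.

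The only earlier proof of Theorem 1 that we know is the original one [1, Appendix A]. It has four stages.

1. Analyze an auxiliary learner that is not no-regret.
2. Modify it to monitor the optimizer's running Stackelberg regret and switch to mirror ascent at a threshold. (A similar fallback construction appears in [3].)
3. Split the learner's regret at the switching time and invoke the regret bound for mirror ascent.
4. Bound the probability of a switch and estimate the two conditional Stackelberg regrets.

We keep two ideas from [1]: using two games that the optimizer cannot cheaply tell apart, and setting a threshold at the geometric mean of $T$ and $R_1$. Our learner is a form of lazy gradient ascent [7], and its regret bound is the standard potential argument [8], which we give in full.

**What is new** is that this ordinary algorithm is already a hard learner, and that for suitable games the whole effect is captured by one inequality,
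$$|R_2-T|\le TR_1/b,$$
where $1/b$ is the step size. The proof has no auxiliary learner, switching time or conditional expectation, and it cites no theorem.

It also gives more. The learner does not consult $A$ or track the optimizer's payoff, and it depends on the optimizer only through the number $b$. So the theorem holds even if the optimizer knows the learner's entire update rule except for its step size.

## 3. Proof of Theorem 1

**The games.** Let
$$A=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad B_1=\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad B_2=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
In $G_1$, column 2 is strictly dominant, so $V(A,B_1)=1$. In $G_2$, column $i$ is the unique best response to row $i$, so $V(A,B_2)=2$. Both games are nondegenerate.

**The learner.** Fix $b\in(0,T]$, and let $B$ be the learner's matrix. Let $d_t=x_t^\top B(e_1-e_2)\in[-1,1]$ be the advantage of column 1 in round $t$. Put $S_t=d_1+\dots+d_t$, with $S_0=0$. The learner plays $y_t=(q_t,1-q_t)$, where
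$$q_t=h(S_{t-1}),\qquad h(s)=\min\{1,\max\{0,\ s/b-1\}\}.$$
The function $h$ is $0$ on $(-\infty,b]$, is $1$ on $[2b,\infty)$, and is $(1/b)$-Lipschitz.

**Step 1: the learner's regret.** The regret equals $\max\{S_T,0\}-\sum_tq_td_t$. By the Lipschitz property, $q_td_t$ differs from $\int_{S_{t-1}}^{S_t}h$ by at most $1/(2b)$. Hence, in either game and on every sequence,
$$\text{regret}\ \le\ \max\{S_T,0\}-\int_0^{S_T}h+\frac{T}{2b}\ \le\ 2b+\frac{T}{2b}.\tag{1}$$

**Step 2: the optimizer's regret.** Fix the optimizer's random seed, and run both games with that seed.

In $G_1$ every $d_t$ is $-1$, so the learner always plays column 2, whatever $b$ is. Let $p_t$ be the optimizer's weight on row 1 in this run. It earns $1-p_t$ in round $t$, so its Stackelberg regret is $N=\sum_tp_t$. In particular, $R_1=\mathbb E N\in[0,T]$ does not depend on $b$.

Let $M$ be the Stackelberg regret of the run in $G_2$.

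- Suppose $N\le b$. If the two runs agree before round $t$, the optimizer makes the same move in round $t$. So does the learner, because in $G_2$ we have $S_{t-1}=\sum_{s<t}(2p_s-1)\le N\le b$. By induction the runs coincide, and $M=T+N$.
- Suppose $N>b$. All entries of $A$ lie in $[0,2]$, so $0\le M\le 2T$.

In both cases $|M-T|\le TN/b$. Averaging over the seed gives
$$|R_2-T|\le TR_1/b.\tag{2}$$

**Step 3: the choice of $b$.** If $R_1=o(T)$, take $b=\sqrt{T\max\{1,R_1\}}$. Then $\sqrt T\le b\le T$ and $b=o(T)$. By (1) the learner's regret is at most $3b=o(T)$, and by (2) we have $|R_2-T|\le b=o(T)$.

Otherwise take $b=\sqrt T$. The learner is no-regret by (1), and the optimizer already fails in $G_1$. $\qquad\blacksquare$

## 4. The strength of the statement

Nothing from here on is needed for Theorem 1.

**The constant and the regret guarantee.** Halving $A$ puts all payoffs in $[0,1]$ and gives $R_2=T/2+o(T)$. The construction in [1] gives the leading constant $1/2-\epsilon$ on that scale. Our learner is deterministic and (1) holds on every trajectory, so it is no-regret against adaptive opponents too.

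**Ignorance of the game is the only obstacle.** An optimizer told which game is being played can repeat row 2 in $G_1$ and row 1 in $G_2$. Against any learner, its Stackelberg regret then equals the learner's regret in $G_1$, and twice the learner's regret in $G_2$.

**The step size must be hidden.** Our learner is follow-the-regularized-leader with a fixed regularizer and step size $1/b$:
$$q_t=\arg\max_{q\in[0,1]}\Big\{\tfrac1b\,qS_{t-1}-\tfrac12(q+1)^2\Big\}.$$
An optimizer who knows $b$ can play row 1 for $\lfloor b\rfloor+2$ rounds. It sees some $q_t>0$ exactly when the game is $G_2$, and can then repeat the appropriate row. This gives $R_1,R_2=O(b+1)$.

**The displayed wording of [1].**

**Proposition 2.** *There are games $G_1=(A,B_1)$ and $G_2=(A,B_2)$ such that, for every optimizer, some no-regret learner gives $R_1=o(T)$ and $R_2=cT$ for a constant $c>0$. In any such pair, $G_2$ is degenerate.*

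*Proof.* Take $A=\begin{pmatrix}1&0\\1&0\end{pmatrix}$, $B_1$ as above, and $B_2=0$. The Stackelberg values are $0$ and $1$. The learner that always plays column 2 has zero regret in both games and gives the optimizer payoff $0$. So $R_1=0$ and $R_2=T$.

Now suppose $G_2$ is nondegenerate. For each $k\ge1$ there is a fixed action $x^{(k)}$ that gives $R_2\le T/k+o(T)$ against every no-regret learner. This is the result of [2], and also follows from Proposition 3 below with $\varepsilon=0$ and a small constant $\delta$. At horizon $T$, let the optimizer repeat $x^{(k(T))}$, where $k(T)$ takes every positive integer value infinitely often. Then $\liminf R_2/T\le0$ against every no-regret learner. $\blacksquare$

## Appendix. The companion positive theorem

Theorem 6 of [1] concerns a nondegenerate game in which the learner has regret $O(f(T))$. It assumes that the optimizer knows the normalized column differences of $B$ up to error $O(g(T)/T)$, where $f,g=o(T)$. It concludes that Stackelberg regret $O(\sqrt{Tf(T)}+g(T))$ is attainable.

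The proof in [1] uses sensitivity analysis of linear programs. That can be replaced by the known device of mixing in a strictly inducing action [2, 9, 10], with a different game-dependent constant. We include the argument for completeness and claim no novelty for the method.

**Proposition 3.** *Let $(A,B)$ be nondegenerate with $n\ge2$, and let $D=\max A_{ij}-\min A_{ij}$. There is $\gamma>0$, depending only on the game, with the following property. Suppose $\|(B-\hat B)(e_i-e_j)\|_\infty\le\varepsilon$ for all $i,j$, and let $\delta>0$ satisfy $2\varepsilon+\delta\le\gamma$. From $A,\hat B,\varepsilon,\delta$ one can compute a fixed action whose expected Stackelberg regret, against any learner with expected regret at most $r$, is at most*
$$D\Big(\frac{(2\varepsilon+\delta)T}{\gamma}+\frac r\delta\Big).$$

*Proof.* Let $\mu_i(x)=\min_{j\ne i}x^\top B(e_i-e_j)$, and define $\hat\mu_i$ likewise from $\hat B$. Each $\mu_i$ is concave, and $|\mu_i-\hat\mu_i|\le\varepsilon$ on $\Delta_m$. Choose $(x,i)$ to maximize $x^\top Ae_i$ subject to $\hat\mu_i(x)\ge\varepsilon+\delta$, and play $x$ in every round.

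By linearity, $V(A,B)$ is attained at a pair $(x^*,e_k)$ with a pure response. Then $\mu_k(x^*)\ge0$, and nondegeneracy gives $z$ with $\gamma:=\mu_k(z)>0$. Put $\lambda=(2\varepsilon+\delta)/\gamma$ and $x'=(1-\lambda)x^*+\lambda z$. Concavity gives $\mu_k(x')\ge2\varepsilon+\delta$. So $(x',k)$ is feasible, and $x^\top Ae_i\ge V(A,B)-\lambda D$.

Since $\mu_i(x)\ge\delta$, the learner's expected total weight on columns other than $i$ is at most $r/\delta$. Each unit of that weight costs the optimizer at most $D$. $\blacksquare$

To obtain Theorem 6 of [1], normalize $B$ and $\hat B$ as is done there, which multiplies the learner's regret by a constant. Then take $\varepsilon=O(g(T)/T)$, $r=O(f(T))$ and $\delta=\sqrt{f(T)/T}$. The condition $2\varepsilon+\delta\le\gamma$ holds for all large $T$.
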